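# Proper square-contact representations of triangle-free and antiprism-minor-free planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lozzo, Devanny, Eppstein and Johnson proved that a simple necessary condition for a proper square-contact representation is also sufficient for graphs with no $K_4$ minor. We prove that it is sufficient for all planar graphs with no square antiprism minor. This is the largest minor-closed class for which the statement holds, and it contains all planar graphs of treewidth at most three. We also prove that every triangle-free planar graph has a proper square-contact representation, answering a question of Klawitter, Nöllenburg and Ueckerdt. Both results follow from one theorem, which holds for rectangles with arbitrary prescribed aspect ratios.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. The *inside* and *outside* of a cycle in the plane are the open bounded and unbounded regions it determines. A triangle of a plane graph is *filled* if it has a vertex inside.

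Let $\rho:V(G)\to(0,\infty)$. A *$\rho$-representation* of $G$ assigns to each vertex $v$ an axis-parallel rectangle with width/height equal to $\rho(v)$, so that:

- the rectangles have disjoint interiors;
- rectangles of adjacent vertices share a segment, which always means a segment of positive length;
- rectangles of nonadjacent vertices are disjoint.

For $\rho\equiv1$ this is a *proper square-contact representation*.

The *square antiprism* $A$ consists of two 4-cycles $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$ together with the edges $b_ia_i$ and $b_ia_{i+1}$, with indices modulo 4.

### Previous results

Three pairwise touching squares enclose no region. Hence a graph with a proper square-contact representation has a plane embedding with no filled triangle. Da Lozzo, Devanny, Eppstein and Johnson [2] observed this and proved the converse for two classes:

- partial 2-trees, that is, graphs with no $K_4$ minor, where the condition amounts to having no $K_{1,1,3}$ subgraph;
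- 3-connected cycle-trees, in which deleting the outer cycle leaves a tree.

They also showed that the converse fails for $A$.

Klawitter, Nöllenburg and Ueckerdt [3] represented every triangle-free planar graph by rectangles of uncontrolled shapes, and asked whether squares suffice. Nathenson [4] proved this for the quadrangulations obtained from a 4-cycle by repeatedly inserting a vertex or a 4-cycle into a face. He asked about all triangle-free plane graphs, and also whether his theorem holds with prescribed aspect ratios.

Schramm's tiling theorem [5] applies to all triangulated quadrilaterals, but it permits corner contacts and squares of size zero. To my knowledge, these are the strongest earlier results.

### New results

A 4-cycle $Q$ in a plane graph is *locked* if each of its two pairs of opposite vertices is joined by two internally disjoint paths that lie, apart from their ends, outside $Q$.

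**Theorem 1.** *Let $G$ be a plane graph with no filled triangle. Suppose that no locked 4-cycle $Q$ has two consecutive edges that each lie on a triangular face outside $Q$. Then, for every $\rho$, the graph $G$ has a $\rho$-representation inducing the given embedding.*

The next theorem is an immediate special case. It answers the questions of [3] and [4] quoted above.

**Theorem 2.** *Every triangle-free plane graph has a $\rho$-representation for every $\rho$. In particular, it has a proper square-contact representation.*

The second consequence extends both representation theorems of [2].

**Theorem 3.** *For a planar graph $G$ with no $A$ minor, the following are equivalent:*

1. *$G$ has a plane embedding with no filled triangle;*
2. *$G$ has a proper square-contact representation;*
3. *$G$ has a $\rho$-representation for every $\rho$.*

*This class contains all planar graphs of treewidth at most three and all cycle-trees. It also contains every minor-closed class of planar graphs on which conditions 1 and 2 are equivalent.*

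We do not claim a characterization for arbitrary planar graphs.

### Method

We fill the faces of $G$ with auxiliary vertices and apply Schramm's construction. The only possible defect is a point where four tiles meet. Nathenson [4] also treats gaps as rectangles of adjustable shape, and identifies such degeneracies as the obstacle to using Schramm's theorem.

We use the electrical networks of Brooks, Smith, Stone and Tutte [1] to show that, for generic auxiliary aspect ratios, no auxiliary tile lies along a segment through a defect (Section 3). A suitable filling of the faces then excludes all defects (Sections 4 and 5).

## 2. Tilings with possible degeneracies

A *framed triangulation* is a plane graph $T$ with no filled triangle, whose bounded faces are triangles and whose outer face is bounded by a chordless 4-cycle $v_Sv_Ev_Nv_W$. This cycle is the *frame*, and the other vertices are *inner*.

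We use two standard facts.

- Every nonempty connected set $X$ of inner vertices lies inside a cycle formed by neighbours of $X$ that are not in $X$. In $T$ this cycle has length at least four. In particular, each component of the graph on the inner vertices is adjacent to all four frame vertices, so by planarity there is only one component.
- Finitely many pairwise intersecting products of closed intervals have a common point (the Helly property).

In a tiling of a rectangle by rectangles, a *cross* is a common corner of four tiles. If two tiles meet in exactly one point, that point is a cross.

The existence part of the next lemma is the weighted form of Schramm's theorem, proved by his extremal length method [5]. We give the proof because we also need (a) and (b).

**Lemma 4.** *Let $T$ be a framed triangulation, and let $\rho$ be a positive function on its inner vertices. There are a rectangle $R=[0,L]\times[0,1]$ and sets $Z_v$, $v\in V(T)$, called tiles, such that:*

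- *the frame tiles are the closed half-planes below, right of, above and left of $R$;*
- *each inner tile $Z_v$ is a point or a rectangle of ratio $\rho(v)$, and these rectangles tile $R$;*
- *tiles of adjacent vertices intersect.*

*Call a tile, or its vertex,* solid *if the tile is not a point. Then:*

*(a) If a solid inner tile shares a segment with another solid tile, their vertices are adjacent. Thus the four solid tiles at a cross $z$ form a 4-cycle $Q_z$ of $T$.*

*(b) Every point tile is a cross. For a cross $z$, we have $Z_v=\{z\}$ if and only if $v$ is inside $Q_z$.*

*Proof.* Call a path of inner vertices *vertical* if it joins a neighbour of $v_S$ to a neighbour of $v_N$. Define *horizontal* paths similarly, using $v_W$ and $v_E$. Every vertical path meets every horizontal path. Write $h(P)=\sum_{v\in P}h_v$, and likewise for other vertex weights.

Minimize $\frac12\sum_v\rho(v)h_v^2$ subject to $h(P)\ge1$ for all vertical paths $P$. The optimality conditions give multipliers $\mu_P\geq0$, zero unless $h(P)=1$, such that
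$$w_v:=\rho(v)h_v=\sum_{P\ni v}\mu_P .$$
In particular $h_v,w_v\ge 0$. Put
$$L=\sum_vw_vh_v=\sum_P\mu_P>0.$$
Every horizontal path $P'$ satisfies $w(P')=\sum_P\mu_P|P\cap P'|\ge L$.

Let $\eta_v$ be the least $h$-weight of a path of inner vertices from a neighbour of $v_S$ to $v$. Let $\xi_v$ be the least $w$-weight of such a path from a neighbour of $v_W$ to $v$. Set
$$Z_v=[\xi_v-w_v,\xi_v]\times[\eta_v-h_v,\eta_v].$$
For adjacent inner vertices $u,v$ we have $\eta_v-h_v\le\eta_u$ and $\eta_u-h_u\le\eta_v$, and similarly for $\xi$. So their tiles intersect. A neighbour of $v_S$ has $\eta_v=h_v$, and a neighbour of $v_N$ has $\eta_v\ge1$. The analogous statements hold horizontally. Hence all adjacent tiles intersect.

Define a map $\varphi$ from the triangulated disk to the plane as follows. Send each vertex $v$ to a point of $Z_v$, chosen in the interior if $v$ is solid. Send the barycentre of each edge or bounded face to a common point of the tiles of its vertices. Extend affinely over the barycentric subdivision. Each small triangle containing $v$ is mapped into $Z_v$.

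The image of the boundary runs through the four half-planes in order, so it winds once around every interior point of $R$. The image of $\varphi$ therefore contains $R$. It follows that the solid inner tiles cover $R$. Their total area is $L$, so they tile $R$.

(a) Choose a point $\zeta$ of the shared segment that lies in no third tile. It is in the image of a small triangle with corners $v$, the barycentre of an edge $vv'$, and the barycentre of a face. Thus $Z_v$ is one of the two given tiles. Since $\varphi(v)$ is interior to $Z_v$ and $\zeta$ is not, $\zeta$ lies in the image of the side opposite $v$. That image is contained in $Z_{v'}$, so $Z_{v'}$ is the other tile.

(b) Suppose $Z_v=\{z\}$, and let $X$ be the component of $v$ among the nonsolid vertices. All tiles of $X$ equal $\{z\}$. So $X$ is inside a cycle of at least four solid vertices whose tiles contain $z$. Only a cross lies in four solid tiles, so $z$ is a cross and the cycle has vertex set $V(Q_z)$. The cycle equals $Q_z$, since otherwise $T$ would contain $K_4$ and hence a filled triangle.

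Conversely, let $z$ be a cross and let $v\notin Q_z$ be a solid inner vertex. Follow a generic ray directed away from $z$, starting in the interior of $Z_v$, until it leaves $R$. It avoids the four tiles of $Q_z$, because their union is star-shaped about $z$. By (a), it gives a path from $v$ to the frame that avoids $Q_z$. Hence $v$ is outside $Q_z$.

A vertex inside $Q_z$ therefore has a point tile $\{z'\}$, and all solid neighbours of its nonsolid component lie on $Q_z$. By the first paragraph $Q_{z'}=Q_z$, so $z'=z$. ∎

## 3. Generic aspect ratios

Consider the maximal horizontal and vertical segments formed by the sides of the solid inner tiles. A solid inner tile *borders* a cross $z$ if one of its sides is contained in one of the two maximal segments through $z$.

**Lemma 5.** *In Lemma 4, declare some inner vertices* free*, and fix $\rho$ on the others. For almost every choice of $\rho$ on the free vertices, no free tile borders a cross.*

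*Proof.* Suppose that a free tile $Z_p$ has a side on the maximal horizontal segment through a cross $z$. The vertical case is symmetric. Cut this segment at $z$ into two pieces $\sigma_1,\sigma_2$. No side of a tile has $z$ in its relative interior, so we may assume that the side of $Z_p$ lies in $\sigma_1$.

Form a network whose nodes are $\sigma_1,\sigma_2$ and all other maximal horizontal segments. Each solid inner tile $Z_v$ is an edge of conductance $\rho(v)$, joining the nodes that contain its top and bottom sides. Let $\tau$ be the end of the edge $p$ other than $\sigma_1$. For a function $f$ on the nodes, put
$$\Delta f(a)=\sum_{v=ab}\rho(v)\bigl(f(a)-f(b)\bigr),$$
where the sum is over the edges at $a$.

Every node except the top of $R$ has a higher neighbour, and every node except the bottom has a lower neighbour. So the network is connected, and it has the following property.

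> (P) After the top and bottom nodes are identified, some path joins $\sigma_2$ to $\tau$ and avoids $\sigma_1$.

Indeed, go upward from $\sigma_2$, and go from $\tau$ monotonically away from the level of $z$.

At every node other than the top and bottom, the tiles above and the tiles below have the same total width. Thus the height function $\eta$ satisfies $\Delta\eta=0$ at these nodes. It is the unique such function with values $0$ at the bottom and $1$ at the top. Moreover,
$$\eta(\sigma_1)=\eta(\sigma_2)\ne\eta(\tau).\tag{1}$$

Only finitely many networks with these labels and marks can arise from $T$. Fix one, and let $B$ be the Borel set of choices of free ratios for which its harmonic function satisfies (1). By Fubini's theorem, it suffices to show that $B$ has no two points differing only in the coordinate $p$.

Suppose $\rho,\rho'$ are two such points, with harmonic functions $\eta,\eta'$. The difference $d=\eta'-\eta$ vanishes at the top and bottom, so we identify these two nodes. Let $\Delta'$ be the operator with conductances $\rho'$. Then
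$$\Delta'd=\kappa(\mathbf 1_{\sigma_1}-\mathbf 1_\tau),\qquad
\kappa=\bigl(\rho(p)-\rho'(p)\bigr)\bigl(\eta(\sigma_1)-\eta(\tau)\bigr)\ne0 .$$
Away from the identified node, this follows by subtracting the harmonic equations. It also holds at that node, because both sides sum to zero. Replacing $d$ by $-d$ if necessary, assume $\kappa>0$.

Let $M$ be the set of nodes where $d$ is largest. On $M$ we have $\Delta'd\ge0$, so $\tau\notin M$. At a node of $M$ other than $\sigma_1$ we also have $\Delta'd\le0$, so all its neighbours belong to $M$. Connectivity now forces $\sigma_1\in M$. By (1), $d(\sigma_2)=d(\sigma_1)$, so $\sigma_2\in M$. Following the path in (P) gives $\tau\in M$, a contradiction. ∎

## 4. Shortcuts

This section adds edges to $G$ that will prevent unlocked 4-cycles from becoming crosses. An *extension* of a plane graph $G$ is a loopless plane multigraph obtained by drawing additional edges, with no new vertices and no face bounded by just two parallel edges. By Euler's formula, extensions have a bounded number of edges.

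Let $Q$ be a 4-cycle of $G$, and let $J$ be an extension. A *shortcut* of $Q$ in $J$ is one of the following:

- a *direct shortcut*: a face of $J$ outside $Q$ that is incident with two opposite vertices of $Q$;
- an *indirect shortcut*: a triple $(s,x,t)$, where $s,t$ are opposite on $Q$, and $x$ is a vertex outside $Q$ that shares a face of $J$ with $s$ and a face of $J$ with $t$.

**Lemma 6.** *A 4-cycle of $G$ that is not locked has a shortcut in $G$.*

*Proof.* Let $Q=a_1a_2a_3a_4$, and suppose that the pair $a_2,a_4$ lacks the two required paths. If $a_2a_4$ is an edge outside $Q$, an incident face is a direct shortcut.

Otherwise delete all vertices and edges inside $Q$. By Menger's theorem, $a_2$ and $a_4$ are now separated by $a_1,a_3$ and at most one vertex outside $Q$. By planarity, some simple closed curve separates $a_2$ from $a_4$ and meets the remaining graph only in these separating vertices. It passes through $a_1$ and $a_3$, with one arc inside $Q$ and the other outside. The outer arc gives a shortcut. ∎

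**Lemma 7.** *If $G$ has at least four vertices, it has a 2-connected extension $H_0$ with the following properties.*

*(a) Every 4-cycle of $G$ with a shortcut in $G$ has a shortcut in $H_0$.*

*(b) Let $u,v$ be distinct vertices on a face $f$ of $H_0$. If they are adjacent in $H_0$, or have a common neighbour in $H_0$ that is not on $f$, then they are consecutive on $f$.*

*Proof.* First join the components by edges, which does not split any face. While there is a cut vertex $c$, choose consecutive edges $cu,cv$ at $c$ such that $c$ separates $u$ from $v$, and draw $uv$ alongside the path $ucv$. This cuts a triangle off a face. The rest of that face keeps all its incident vertices, because its boundary walk must visit $c$ again to return from $v$ to $u$. We thus reach a 2-connected extension satisfying (a).

Let $H_0$ be an edge-maximal 2-connected extension satisfying (a). Suppose (b) fails for $f,u,v$, and draw a new edge $e=uv$ in $f$. The result is an extension. The edge $e$ lies on a cycle $C$ that either has length two or is a triangle $uvc$ with $c$ not on $f$. The two arcs of $\partial f-\{u,v\}$ lie on opposite sides of $C$.

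By maximality, some 4-cycle $Q$ has a shortcut in $H_0$ and none in $H_0+e$. Consequently $f$ is outside $Q$, and there are opposite vertices $s,t$ of $Q$ and a vertex $y$ such that:

- $s$ and $y$ lie on different arcs of $\partial f-\{u,v\}$;
- $y=t$, or $y$ shares a face of $H_0$ with $t$.

The vertex $t$ is neither in $\{u,v\}$ nor on the arc containing $s$, as otherwise there would be a direct shortcut in $H_0+e$. Hence either $t$ is strictly on the same side of $C$ as $y$, or $t=c$.

If $u,v$ are the other two vertices of $Q$, either new face is a direct shortcut. So we may assume $v\notin Q$. Since $v$ is on $f$, it is outside $Q$. If $t=c$, then $(s,v,t)$ is a shortcut in $H_0+e$. Otherwise $C$ separates $s$ from $t$, so the other two vertices of $Q$ lie on $C$. They must be $u$ and $c$, and then $(u,v,c)$ is a shortcut in $H_0+e$. Every case contradicts the choice of $Q$. ∎

Call $Q$ *tame* in an extension $J$ if both of the following hold:

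- $Q$ has no direct shortcut in $J$;
- whenever $(s,x,t)$ is a shortcut with $s,x$ nonadjacent in $J$, no face containing $s$ and $x$ contains a second vertex of $Q$.

Adding edges only subdivides faces, so it preserves tameness.

**Lemma 8.** *There is an extension $H\supseteq H_0$ with the following property. If a 4-cycle $Q$ of $G$ is tame in $H_0$ and has a shortcut in $H_0$, then some vertex outside $Q$ is adjacent in $H$ to two opposite vertices of $Q$.*

*Proof.* Let $\mathcal Q$ be the set of these 4-cycles. Choose an extension $H\supseteq H_0$ that is edge-maximal subject to every member of $\mathcal Q$ having a shortcut. All members of $\mathcal Q$ are tame in $H$.

Let $Q=a_1a_2a_3a_4\in\mathcal Q$ have the shortcut $(a_1,x,a_3)$ in $H$. By symmetry, it suffices to show that $x$ is adjacent to $a_1$. Suppose it is not. Choose a face $f$ containing $a_1,x$ and a face $g$ containing $x,a_3$. By tameness, $a_1$ is the only vertex of $Q$ on $f$. In particular, $f\neq g$.

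Draw a new edge $e=a_1x$ in $f$, and an auxiliary curve from $x$ to $a_3$ in $g$. They divide the outside of $Q$ into two open regions $D_2,D_4$, where $D_i$ has boundary $a_1a_ia_3x$. One arc of $\partial f-\{a_1,x\}$ lies in each region.

By maximality, some $Q'\in\mathcal Q$ has no shortcut in $H+e$. Let $(s,y,t)$ be a shortcut of $Q'$ in $H$. We may assume that $s,y$ share no face of $H+e$. Then they are nonadjacent and lie on different arcs of $\partial f-\{a_1,x\}$, say $s\in D_2$ and $y\in D_4$.

By tameness, $s$ is the only vertex of $Q'$ on $f$. The face $f$ is outside $Q'$, since it is incident with $y$. So $a_1$ and $x$ are outside $Q'$, and each shares a face of $H+e$ with $s$. We obtain a contradiction if either also shares a face of $H+e$ with $t$.

Let $g'$ be a face of $H$ containing $y$ and $t$. Then $g'\ne f$. If $g'=g$, then $t$ shares $g$ with $x$. Otherwise $g'\subseteq D_4$. Since $t\notin\{a_1,x\}$, three cases remain.

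- If $t=a_3$, then $t$ shares $g$ with $x$.
- If $t=a_4$, then $t$ is adjacent to $a_1$.
- If $t\in D_4$, then both common neighbours of $s,t$ on $Q'$ belong to $\{a_1,x,a_3\}$. This is impossible, because $a_1,x\notin Q'$.

Each case gives a contradiction. ∎

## 5. Proof of Theorem 1

The theorem is immediate for at most three vertices, so assume that $G$ has at least four. Take $H_0$ and $H$ from Lemmas 7 and 8.

### The triangulation

Call the edges of $H$ that are not edges of $G$ *virtual*. Subdivide a virtual edge twice if its ends are adjacent in $G$, and once otherwise. The resulting graph $H'$ is simple and 2-connected. It contains $G$ as an induced subgraph, and all its triangles belong to $G$.

No virtual edge lies inside a triangle of $G$, because that would create a face of length two. So every face of $H'$ is either a bounded triangular face of $G$ or has length at least four.

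In each face $u_1\dots u_k$ of $H'$ with $k\ge4$, do the following.

1. Insert a cycle $r_1\dots r_k$ and the edges $u_ir_i$.
2. In each quadrilateral $u_iu_{i+1}r_{i+1}r_i$, insert a vertex adjacent to its four corners. Call this vertex a *guard*.
3. If the face is bounded, insert one more vertex adjacent to all the $r_i$. If it is the outer face, add a frame. Join $v_S$ to $r_1,r_2$; join $v_E$ to $r_2,r_3$; join $v_N$ to $r_3,r_4$; and join $v_W$ to $r_4,\dots,r_k,r_1$.

Every triangle of the resulting graph $T$ bounds a bounded face. So $T$ is a framed triangulation. It contains $G$ as an induced subgraph, and every guard has degree four.

Declare all inner vertices not in $G$ free. Keep the given ratios on $G$, and use Lemmas 4 and 5 to obtain a tiling in which **no free tile borders a cross**.

It suffices to show that this tiling has no cross. In that case all tiles are solid, and two inner tiles that meet share a segment. By Lemma 4, the tiles of $G$ then form a $\rho$-representation. The contacts draw $T$ with the frame as its outer cycle. Such an embedding of $T$ is unique up to reflection, so, after reflecting in a vertical line if necessary, we obtain the given embedding of $G$.

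### The structure at a cross

The four solid tiles at a cross $z$ border it, so none is free. Hence $Q_z$ is a cycle of $G$. Also, a solid free tile contains no cross, so it shares a segment with every solid inner tile that it meets.

A face $f$ of $H_0$ is *collapsed to* a cross $z'$ if it lies inside $Q_{z'}$. Lemma 4(b) gives two facts.

- If $f$ is collapsed to $z'$, the tile of every vertex on $f$ contains $z'$.
- If $f$ is not collapsed to any cross, every free vertex in $f$ or on its boundary is solid.

Fix a cross $z$, use it as the origin, and write $Q=Q_z$. The cycle $Q$ has no chord outside it, since such a chord would create a filled triangle. For $u\in Q$, let $K_u$ be the closed quadrant at $z$ that contains $Z_u$.

**Claim 1.** *If a solid subdivision vertex $p$ is adjacent to $u\in Q$, then $Z_p$ lies in the interior of $K_u$.*

*Proof.* By symmetry, let $Z_u=[0,a]\times[0,b]$. The tile $Z_p$ shares a segment with $Z_u$ and does not border $z$. So the contact is on the top or right side of $Z_u$, say the top. Write $Z_p=[c,d]\times[b,b']$, where $d>0$.

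If $c=0$, then $Z_p$ borders $z$, which is impossible. Suppose $c<0$, and consider the solid tile immediately below and to the left of $(0,b)$. It has a corner at $(0,b)$, shares segments with both $Z_u$ and $Z_p$, and borders $z$. By Lemma 4(a), its vertex is a common neighbour of $u$ and $p$. All such common neighbours are guards, hence free, a contradiction. Thus $c>0$. ∎

**Claim 2.**

*(a) If $x$ is adjacent in $H$ to $u\in Q$, then $Z_x$ meets $K_u$.*

*(b) If $x$ is outside $Q$ and $s,t$ are opposite on $Q$, then $Z_x$ does not meet both $K_s$ and $K_t$.*

*Proof.* (a) This is clear if $x,u$ are adjacent in $G$. Otherwise $T$ contains a path $upx$, where $p$ is a subdivision vertex. We have $Z_p\subseteq K_u$: this is Claim 1 if $p$ is solid, and otherwise $Z_p\subseteq Z_u$. Finally, $Z_x$ meets $Z_p$.

(b) A product of intervals that meets two opposite closed quadrants contains the origin. By Lemma 4(b), a vertex whose tile contains $z$ is on or inside $Q$. ∎

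**Claim 3.** *An uncollapsed face $f$ of $H_0$ containing two vertices of $Q$ is a triangular face of $G$.*

*Proof.* Either $f$ contains two consecutive vertices of $Q$, or it contains two opposite ones that have a common neighbour not on $f$. In both cases, Lemma 7(b) gives an edge $e$ of $\partial f$ joining distinct vertices $u,v\in Q$.

Suppose $e$ is virtual. Its subdivision vertices are solid. By Claim 1, either one tile or two intersecting tiles lie in the interiors of $K_u$ and $K_v$ respectively. These interiors are disjoint, a contradiction. So $e$ belongs to $G$. Since $f$ is outside $Q$ and $Q$ has no outside chord, $e$ is an edge of $Q$.

Suppose $f$ is not a triangular face of $G$. Then it contains a guard $q$ adjacent to $u$ and $v$, and $q$ is solid. By symmetry, assume that $Z_u,Z_v$ lie in the two upper quadrants.

By the Helly property, $Z_q$ contains a point of the vertical segment $Z_u\cap Z_v$. This point is not on a vertical side of $Z_q$, because $Z_q$ does not border $z$. Thus $Z_q$ extends to both sides of the vertical axis. It avoids $z$, and it meets $Z_u$ and $Z_v$ without overlapping them. Its bottom side therefore shares a segment with each of them.

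Each of the other three sides of $Z_q$ shares a segment with a further solid tile. By Lemma 4(a), $q$ has degree at least five. But guards have degree four. ∎

**Claim 4.** *$Q$ is tame in $H_0$.*

*Proof.* Suppose that a face outside $Q$ contains opposite vertices $s,t$ of $Q$. If it were collapsed to $z'$, then $z'\in Z_s\cap Z_t=\{z\}$, so it would be inside $Q$. By Claim 3, it is therefore a triangular face of $G$. This makes $st$ an outside chord, which is impossible. Hence $Q$ has no direct shortcut.

Now let $(s,x,t)$ be a shortcut with $s,x$ nonadjacent in $H_0$. Suppose that a face $f$ contains $s$, $x$ and another vertex $m$ of $Q$. We have just shown that $m\ne t$, so $m$ is adjacent on $Q$ to both $s$ and $t$. The face $f$ is not a triangle, so by Claim 3 it is collapsed to some cross $z'$. Thus $Z_x$ meets $Z_s$, and by Claim 2(b) it misses $K_t$.

Let $g$ be a face of $H_0$ containing $x$ and $t$. Since $Z_x$ misses $K_t$, the face $g$ is uncollapsed, and by Claim 2(a) the vertices $x,t$ are nonadjacent in $H_0$. So $g$ is not a triangle, and Claim 3 shows that $m$ is not on $g$.

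The vertex $x$ lies on $Q_{z'}$, because $f$ is inside that cycle and $g$ is not. The vertices $s,m$ also lie on $Q_{z'}$, because their tiles are solid and contain $z'$. They are consecutive on it, because their tiles share a segment. Since $x$ is not adjacent to $s$, it is opposite $s$ on $Q_{z'}$, and hence adjacent to $m$.

Thus $x$ and $t$ lie on $g$ and have a common neighbour $m$ that is not on $g$. By Lemma 7(b), they are adjacent in $H_0$, a contradiction. ∎

**Claim 5.** *$Q$ is locked in $G$.*

*Proof.* Otherwise $Q$ has a shortcut in $H_0$, by Lemmas 6 and 7(a). By Claim 4 and Lemma 8, some vertex outside $Q$ is adjacent in $H$ to two opposite vertices of $Q$. This contradicts Claim 2. ∎

### There is no cross

Suppose that a cross exists, and choose a cross $z$ with the largest sum of coordinates. Let $uv$ be the edge of $Q_z$ between its two upper tiles. Let $f$ be the face of $H_0$ at this edge that lies outside $Q_z$.

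If $f$ were collapsed to $z'$, then $z'\ne z$ and $z'\in Z_u\cap Z_v$. So $z'$ would be directly above $z$, contrary to the choice of $z$. By Claim 3, $f$ is therefore a triangular face of $G$. The same argument applies to the edge between the two right-hand tiles.

Thus two consecutive edges of $Q_z$ lie on triangular faces outside $Q_z$. By Claim 5, $Q_z$ is locked. This contradicts the hypothesis, and Theorem 1 follows. ∎

## 6. Proof of Theorem 3

**Lemma 9.** *A plane graph with a locked 4-cycle has an $A$ minor.*

*Proof.* Let $Q=a_1a_2a_3a_4$ be locked. Let $P_1,P_2$ be the two paths from $a_1$ to $a_3$, and let $R_1,R_2$ be the two paths from $a_2$ to $a_4$, all with their ends deleted. By planarity, each $P_i$ meets each $R_j$. So the union $X$ of these four paths is connected.

Each $R_j$ contains a path from $P_1$ to $P_2$ that is internally disjoint from both. These two paths, together with subpaths of $P_1$ and $P_2$, form a cycle meeting all four paths. Let $Y$ be the block of $X$ containing this cycle.

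Each component of $X-V(Y)$ is attached in $X$ to exactly one vertex of $Y$. Contract it into that vertex. Since $P_1,P_2$ are disjoint and both meet $Y$, each of $a_1,a_3$ now has two distinct neighbours in $Y$. The same holds for $a_2,a_4$.

The cycle $Q$ lies in one face of $Y$, bounded by a cycle $C$. The eight edges just found lie in the annulus between $Q$ and $C$. Their ends therefore occur around $C$ in the order $c_1,c_1',\dots,c_4,c_4'$, where $c_i\ne c_i'$ are the two neighbours of $a_i$, and $c_i'=c_{i+1}$ is allowed. Choose one edge on each arc from $c_i$ to $c_i'$, and contract all other edges of $C$. Together with $Q$ and the eight edges, this gives $A$. ∎

**The equivalence.** If $G$ has no $A$ minor, then by Lemma 9 no embedding of $G$ has a locked 4-cycle. So Theorem 1 gives $1\Rightarrow3$. The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ is the necessary condition from [2] recalled in the introduction.

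**Treewidth three.** Every minor of a graph of treewidth at most three has a vertex of degree at most three. Since $A$ is 4-regular, it is not such a minor.

**Cycle-trees.** A cycle-tree has an embedding with a face whose vertices meet every cycle. This property is preserved by deletions and contractions. The graph $A$ is 3-connected, so its faces do not depend on the embedding. Up to symmetry they are $a_1a_2a_3a_4$ and $a_1a_2b_1$, which miss the cycles $b_1b_2b_3b_4$ and $a_3a_4b_3$ respectively. So $A$ is not a minor of a cycle-tree.

**Maximality.** With a quadrilateral as its outer face, $A$ has no filled triangle. By [2], it has no proper square-contact representation. A minor-closed class on which conditions 1 and 2 are equivalent therefore does not contain $A$, and so none of its members has an $A$ minor. ∎

## References

[1] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte. The dissection of rectangles into squares. *Duke Math. J.* 7 (1940), 312–340.

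[2] G. Da Lozzo, W. E. Devanny, D. Eppstein and T. Johnson. Square-contact representations of partial 2-trees and triconnected simply-nested graphs. *ISAAC 2017*, LIPIcs 92, 24:1–24:14. arXiv:1710.00426.

[3] J. Klawitter, M. Nöllenburg and T. Ueckerdt. Combinatorial properties of triangle-free rectangle arrangements and the squarability problem. *Graph Drawing 2015*. arXiv:1509.00835.

[4] A. Nathenson. Axis-aligned square contact representations. 2021. arXiv:2103.08719.

[5] O. Schramm. Square tilings with prescribed combinatorics. *Israel J. Math.* 84 (1993), 97–118.
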